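\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\w}{\omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\allowdisplaybreaks
\title[Canonical traces in codimension two]{Trace ideals of canonical modules over Cohen--Macaulay rings of codimension two}
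\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog conjectured that the canonical trace of a Cohen--Macaulay ring of codimension two is generated by the submaximal minors of its Hilbert--Burch matrix.
We disprove this over every regular local ring of dimension at least two, for ideals with any given number $\mu\ge 4$ of generators.
We also show that the conjecture always holds up to integral closure, and that it holds as stated for ideals with three generators and for monomial ideals.
This yields a classification of the nearly Gorenstein rings of codimension two.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian.
We write $I_r(X)$ for the ideal of $r$-minors of a matrix $X$, and $\mu(I)$ for the minimal number of generators of an ideal $I$.

The trace $\tr_R(\w_R)$ of the canonical module of a Cohen--Macaulay ring $R$ defines the non-Gorenstein locus, and its size measures how far $R$ is from being Gorenstein; see \cite{HHS}.
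Ficarra, Herzog, Stamate and Trivedi \cite{FHST} computed it for generic determinantal rings.
Kimura \cite{Kim} extended their formula to Schubert cycles and to the determinantal rings cogenerated by an arbitrary minor.
By the Hilbert--Burch theorem, every perfect ideal of height two is a specialization of a generic determinantal ideal.
The following conjecture, recorded in \cite{Fic}, predicts that the canonical trace specializes as well.

\begin{conj}[Herzog]
Let $S$ be a regular local ring or a positively graded polynomial ring over a field.
Let $I$ be a perfect ideal of height two, homogeneous in the graded case, with minimal Hilbert--Burch matrix $X$, and put $R=S/I$.
Then $\tr_R(\w_R)=I_{\mu(I)-2}(X)R$.
\end{conj}

The equality is proved in \cite{FHST} when $R$ is generically Gorenstein.
Ficarra \cite{Fic} established several further cases and classified the nearly Gorenstein monomial ideals of height two.
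To our knowledge the general case has remained open.
Our main result settles it in the negative, in every characteristic and every dimension.

\begin{thm}\label{intro counter}{\rm [Theorem \ref{counter}]}
Let $S$ be a regular local ring of dimension at least two, or a standard graded polynomial ring in at least two variables over a field.
For every $\mu\ge4$ there is a perfect ideal $I$ of height two, homogeneous in the graded case, such that $\mu(I)=\mu$ and
$$\tr_R(\w_R)\supsetneq I_{\mu-2}(X)R.$$
\end{thm}

\noindent
For instance, let $k$ be any field, $p=s^3-t^3$ and $q=t^3-s^2t-s^3$.
For the ideal $I=(s^2p,t^2q)(t^2p,s^2q)$ of $k[s,t]$, the canonical trace is $(s,t)^6R$, whereas $I_2(X)$ does not contain $s^3t^3$.

Our computation in Section 3 resembles that of \cite[Section 3]{Kim}.
There the dual of the canonical module is described through ideals of maximal minors, and the resulting products are rewritten by the straightening law, with the grading by columns restricting which terms can occur.
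We consider a non-reduced ring, defined by the product of two ideals of maximal minors of a generic $3\times4$ matrix.
Its canonical trace is minimally generated by $21$ standard monomials, while its Hilbert--Burch matrix has only $18$ submaximal minors.
The example in two variables is a specialization of this ring.

Our second result describes what remains true.
In particular, the bound $\mu\ge4$ above is optimal.

\begin{thm}\label{intro true}{\rm [Proposition \ref{integral}, Theorems \ref{three} and \ref{monomial}, Corollary \ref{nearly}]}
In the setting of the conjecture, let $\ft$ be the preimage of $\tr_R(\w_R)$ in $S$, and let $J=I_{\mu(I)-2}(X)$.
\begin{enumerate}[\rm(1)]
\item One has $J\subseteq\ft$ and $I\ft=IJ$. Hence $\ft$ and $J$ have the same integral closure in $S$.
\item If $\mu(I)\le3$, or if $I$ is a monomial ideal, then $\ft=J$.
\item Let $(S,\fm)$ be local. Then $R$ is nearly Gorenstein if and only if either $\mu(I)=2$, or $\mu(I)=3$ and $I_1(X)=\fm$.
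\end{enumerate}
\end{thm}

\noindent
Parts (2) and (3) overlap with the cases treated in \cite{FHST,Fic}.
Our proofs are independent of those papers and need no hypothesis at the minimal primes of $R$.

The case $\mu(I)=3$ concerns the $2$-minors of a $2\times3$ matrix.
It extends to higher codimension, where we find the exact range in which the generic formula of \cite{FHST} for $2$-minors survives every specialization.

\begin{thm}\label{intro two}{\rm [Theorem \ref{two minors} and Example \ref{sharp}]}
For integers $2\le m<n$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item For every regular local ring $(S,\fm)$ and every $m\times n$ matrix $X$ with entries in $\fm$ such that $I_2(X)$ has height $(m-1)(n-1)$, the canonical trace of $R=S/I_2(X)$ is $I_1(X)^{n-m}R$.
\item One has $n\le 2m-1$.
\end{enumerate}
\end{thm}

The paper is arranged in the following way.
Section 2 expresses the canonical trace in terms of the Hilbert--Burch matrix and proves Theorem \ref{intro true}(1).
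In Section 3 we compute the canonical trace of the product of ideals mentioned above and deduce Theorem \ref{intro counter}.
Section 4 completes the proof of Theorem \ref{intro true}, and Section 5 treats ideals of $2$-minors.

\section{Basic facts on Hilbert--Burch matrices}

This section reduces the computation of the canonical trace to a system of linear congruences and bounds its solutions.

\begin{dfn}
The \textit{trace ideal} $\tr_R(M)$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$.
Following \cite{HHS}, a Cohen--Macaulay local ring $R$ with canonical module $\w_R$ is called \textit{nearly Gorenstein} if $\tr_R(\w_R)$ contains the maximal ideal.
\end{dfn}

The notation below is in force until the end of Section 4.

\begin{conv}\label{conv HB}
Let $S$ be a ring, $n\ge1$, and $X$ an $(n+1)\times n$ matrix over $S$ with columns $x_1,\dots,x_n$.
Set
$$I=I_n(X),\qquad J=I_{n-1}(X),\qquad R=S/I,$$
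and assume that $I$ is a proper ideal of grade two.

(1) Define $f\in S^{n+1}$ by $f\cdot z=\det(x_1,\dots,x_n,z)$ for $z\in S^{n+1}$.
By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, the sequence
$$0\to S^n\xrightarrow{X}S^{n+1}\xrightarrow{f^\T}S\to R\to0$$
is exact.
Thus $\w_R:=\Ext^2_S(R,S)$ is the cokernel of $X^\T$.
It is a canonical module of $R$ when $S$ is regular.
The ideal $J$ is the first Fitting ideal of the $S$-module $\w_R$, so it depends only on $I$.

(2) Put
$$K=\{v\in S^n\mid Xv\in IS^{n+1}\},$$
and let $\ft$ be the ideal of $S$ generated by the coordinates of all vectors in $K$.
The presentation of $\w_R$ gives $\Hom_R(\w_R,R)=K/IS^n$, and hence $\tr_R(\w_R)=\ft/I$; compare \cite[Section 3]{HHS}.
Since $I\subseteq J$, Herzog's conjecture is the equality $\ft=J$.

(3) For $1\le j\le n$, define an alternating matrix $\Omega_j$ of size $n+1$ by
$$z^\T\Omega_j\,y=\det(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_n,z).$$
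Its entries belong to $J$.
Moreover $\Omega_jx_j=f$, and $\Omega_jx_i=0$ for $i\ne j$.
\end{conv}

\begin{rem}\label{closure}
We use two standard facts on integral closure; see \cite{HS}.

(1) If an ideal $\fc$ contains a non-zerodivisor and $h\fc\subseteq\fd\fc$, then $h$ is integral over the ideal $\fd$.
This is the determinant trick.

(2) If a radical ideal $\fd$ is generated by a regular sequence, then all its powers are integrally closed.
Indeed, its associated graded ring is a polynomial ring over $S/\fd$, and so is reduced.
\end{rem}

\begin{prop}\label{integral}
Under Convention \ref{conv HB}, one has $J\subseteq\ft$ and $I\ft=IJ$.
In particular, $\ft$ is integral over $J$.
\end{prop}

\begin{proof}
Choose $n-1$ rows of $X$, and let $v$ be the vector of their signed maximal minors.
Each coordinate of $Xv$ is zero or an $n$-minor of $X$ up to sign.
So $v\in K$, which shows $J\subseteq\ft$.

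Now let $v\in K$ be arbitrary.
The coordinates of $f$ generate $I$, so $Xv=Mf$ for some square matrix $M$ over $S$.
Multiplying by $\Omega_j$, we obtain
\begin{equation}\label{eigen}
v_jf=\Omega_jMf\qquad(1\le j\le n).
\end{equation}
Hence $v_jI\subseteq JI$.
The last assertion follows from Remark \ref{closure}(1).
\end{proof}

\begin{cor}\label{order}
If $(S,\fm)$ is a regular local ring and the entries of $X$ lie in $\fm$, then $\ft\subseteq\fm^{n-1}$.
\end{cor}

\begin{proof}
The $\fm$-adic order is a valuation, so $I\ft=IJ$ gives $\ord\ft=\ord J\ge n-1$.
\end{proof}

\section{Products of ideals of maximal minors}

By exactness, the equation $Xv=Mf$ has a solution $v$ if and only if $f^\T Mf=0$.
Thus the elements of $K$ come from quadratic relations among the generators of $I$.
The four generators of a product of two $2$-generated ideals always satisfy such a relation with unit coefficients.
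In this section we exhibit a perfect ideal of this form and compute its canonical trace.
Our reference for standard monomials is \cite{BV}.

\begin{conv}\label{conv Y}
Let $k$ be a field, $Y$ a $3\times4$ matrix of indeterminates with columns $y_1,\dots,y_4$, and $S=k[Y]$.

(1) We write $[abc]=\det(y_a,y_b,y_c)$, and $[ab\,v]=\det(y_a,y_b,v)$ for $v\in S^3$.
For $a<b<c$, the coordinates of the vector $[abc]y_l$ are standard monomials exactly when $a\le l$.
Distinct standard monomials are linearly independent over $k$; see \cite[Section 4]{BV}.
The remaining product is rewritten by the straightening relation
\begin{equation}\label{straight}
[234]y_1=[134]y_2-[124]y_3+[123]y_4,
\end{equation}
which is Cramer's rule.
As in \cite[Remark 3.2]{Kim}, we grade $S$ by $\mathbb{N}^4$, giving the entries of $y_l$ the $l$-th unit vector as degree.

(2) Set $\fa=([134],[234])$ and $\fb=([123],[124])$.
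Let $X$ be the $4\times3$ matrix whose rows are the cross products
$$r_{13}=y_1\times y_3,\quad r_{14}=y_1\times y_4,\quad r_{23}=y_2\times y_3,\quad r_{24}=y_2\times y_4.$$
\end{conv}

\begin{lem}\label{minors}
Under Convention \ref{conv Y}, the following hold.
\begin{enumerate}[\rm(1)]
\item The ideals $\fa$ and $\fb$ have height two, and all their powers are integrally closed.
\item The ideal $I_2(X)$ is generated by the coordinates of the six vectors
\begin{gather*}
[134]y_1,\qquad [234]y_2,\qquad [123]y_3,\qquad [124]y_4,\\
[134]y_2+[123]y_4,\qquad [124]y_3-[134]y_2.
\end{gather*}
\item One has $I_3(X)=\fa\fb$. In particular, Convention \ref{conv HB} applies to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The two generators of $\fb$ are non-associate irreducible polynomials, so they form a regular sequence.
They also form a poset ideal in the poset of minors of $Y$.
Hence $S/\fb$ is an algebra with straightening law over $k$, and is therefore reduced; see \cite[Section 5]{BV}.
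Now apply Remark \ref{closure}(2).
A permutation of the columns gives the assertion for $\fa$.

(2) The $2$-minors of $X$ are, up to sign, the coordinates of the cross products of its rows.
By the identity
$$(y_a\times y_b)\times(y_c\times y_d)=[abd]y_c-[abc]y_d,$$
the six listed vectors are, in order,
$$r_{13}\times r_{14},\quad r_{23}\times r_{24},\quad r_{13}\times r_{23},\quad r_{14}\times r_{24},\quad r_{13}\times r_{24},\quad r_{14}\times r_{23}.$$

(3) For $j=3,4$ we have
$$(r_{13}\times r_{14})\cdot r_{2j}=[134][12j],\qquad (r_{23}\times r_{24})\cdot r_{1j}=-[234][12j].$$
These are the four maximal minors of $X$ up to sign.
The product $\fa\fb$ has height two by (1).
\end{proof}

\begin{prop}\label{generic}
Under Conventions \ref{conv HB} and \ref{conv Y}, one has $K=\fa y_1+\fa y_2+\fb y_3+\fb y_4$.
Consequently,
$$\ft=\fa\, I_1(y_1,y_2)+\fb\, I_1(y_3,y_4).$$
This ideal is minimally generated by $21$ elements, and $\ft/J\cong k^3$.
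\end{prop}

\begin{proof}
A vector $v$ lies in $K$ if and only if $[ij\,v]\in\fa\fb$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$.
For such $i$ and $j$, the minor $[ijl]$ belongs to $\fb$ if $l\le2$, and to $\fa$ if $l\ge3$.
Hence $K$ contains $\fa y_1+\fa y_2+\fb y_3+\fb y_4$.

Conversely, let $v\in K$ and put $h=[12\,v]$.
Applying the linear forms $\det(y_1,-,v)$ and $\det(y_2,-,v)$ to \eqref{straight}, we get
\begin{align*}
[134]\,h&=[124][13\,v]-[123][14\,v],\\
[234]\,h&=[124][23\,v]-[123][24\,v].
\end{align*}
Thus $h\fa\subseteq\fb^2\fa$.
By Remark \ref{closure}(1) and Lemma \ref{minors}(1), we have $h\in\fb^2$.
Write $h=\beta[123]+\beta'[124]$ with $\beta,\beta'\in\fb$.
After subtracting $\beta y_3+\beta'y_4$ from $v$, we may assume that $[12\,v]=0$.
The Hilbert--Burch theorem for the generic $3\times2$ matrix $(y_1,y_2)$ then gives $v=\alpha y_1+\alpha'y_2$ with $\alpha,\alpha'\in S$.
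For $j=3,4$ we have $[2j\,v]=\alpha[12j]$ and $[1j\,v]=-\alpha'[12j]$.
So $\alpha\fb$ and $\alpha'\fb$ are contained in $\fa\fb$, and as before $\alpha,\alpha'\in\fa$.
This proves the formulas for $K$ and $\ft$.

By \eqref{straight}, the generator $[234]y_1$ of $K$ is superfluous.
Hence $\ft$ is generated by the coordinates of the first four vectors in Lemma \ref{minors}(2), together with those of
$$[134]y_2,\qquad [124]y_3,\qquad [123]y_4.$$
These are $21$ distinct standard monomials of total degree four, so they generate $\ft$ minimally.
The last nine form a basis of the component of $\ft$ of degree $(1,1,1,1)$.
The corresponding component of $J$ has as a basis the six coordinates of the last two vectors in Lemma \ref{minors}(2).
Therefore $\ft/J$ is minimally generated by the three coordinates of $[134]y_2$.

Finally, modulo $JS^3$ the four vectors $[134]y_2$, $[234]y_1$, $[123]y_4$ and $[124]y_3$ agree up to sign.
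By the first line of Lemma \ref{minors}(2), they are annihilated modulo $JS^3$ by the entries of $y_1$, $y_2$, $y_3$ and $y_4$, respectively.
So every variable annihilates $\ft/J$, and $\ft/J\cong k^3$.
\end{proof}

Proposition \ref{generic} already disproves the conjecture.
To pass to two variables, we substitute
$$Y\longmapsto\begin{pmatrix}s^2&0&t^2&0\\0&t^2&0&s^2\\t&s+t&s&t\end{pmatrix}.$$
The resulting example can be checked directly.

\begin{prop}\label{plane}
Let $(S,\fm)$ be a regular local ring with $s,t$ part of a regular system of parameters, or a polynomial ring over a field with $s,t$ two of its variables and $\fm$ the ideal of all variables.
Put $p=s^3-t^3$, $q=t^3-s^2t-s^3$, and
$$X=\begin{pmatrix}0&-p&0\\-s^2t&-s^2t&s^4\\st^2&(s+t)t^2&-t^4\\q&0&0\end{pmatrix}.$$
Then $I=(s^2p,t^2q)(t^2p,s^2q)$ has radical $(s,t)$, and
$$\ft=(s,t)^6,\qquad J=(s^6,\,s^5t,\,s^4t^2,\,s^2t^4,\,st^5,\,t^6-2s^3t^3).$$
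In particular, $s^3t^3$ belongs to $\ft$ but not to $J+\fm^7$.
\end{prop}

\begin{proof}
Up to sign, the maximal minors of $X$ are $s^2t^2p^2$, $s^4pq$, $t^4pq$ and $s^2t^2q^2$.
This gives the formula for $I$.
A prime ideal containing one of the two factors of $I$ contains $s$, or $t$, or both $p$ and $q$.
Since $p+q=-s^2t$, it contains $s$ or $t$ in any case.
Each factor contains $t^5$ modulo $s$, and $s^5$ modulo $t$, so the prime contains both.
Thus $\sqrt I=(s,t)$, and Convention \ref{conv HB} applies.

Up to sign, the $2$-minors of the first two columns of $X$ are $s^2t^4$ and
\begin{align*}
s^2tp&=s^5t-s^2t^4,\\
s^2tq&=-s^4t^2-s^5t+s^2t^4,\\
st^2p&=-st^5+s^4t^2,\\
(s+t)t^2q&=(t^6-2s^3t^3)+st^5-s^4t^2-s^2t^4,\\
pq&=-s^6-(t^6-2s^3t^3)-s^5t+s^2t^4.
\end{align*}
Reading from the top, we see that they generate the ideal given for $J$ in the statement.
That ideal contains $(s,t)^7$, and hence all $2$-minors involving the third column.
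So it equals $J$.

Let $v=s^2p\,(0,t^2,s+t)^\T$, which is the specialization of $-[134]y_2$.
Then
$$Xv=(-s^2t^2p^2,\ -s^4pq,\ 0,\ 0)^\T,$$
so $v\in K$.
Its third coordinate is $s^6+s^5t-s^3t^3-s^2t^4$, which is congruent to $-s^3t^3$ modulo $J$.
As $J\subseteq\ft$, we get $(s,t)^6\subseteq\ft$.
The opposite inclusion follows from Proposition \ref{integral} and Remark \ref{closure}(2).
The last assertion holds because $s^3t^3$ and the six generators of $J$ are linearly independent in $\fm^6/\fm^7$.
\end{proof}

We now increase the number of generators by basic double links, a construction of Lazarsfeld and Rao \cite{LR}.
This gives the main result of the paper.

\begin{thm}\label{counter}
Let $S$ be as in Proposition \ref{plane}, and let $n\ge3$.
Then there is a perfect ideal $I$ of height two, homogeneous in the polynomial case, such that $\mu(I)=n+1$ and $\ft\ne J$.
\end{thm}

\begin{proof}
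By induction on $n$, we construct an $(n+1)\times n$ matrix $X$ with entries in $\fm$ such that
\begin{equation}\label{induction}
\sqrt I=(s,t),\qquad I\subseteq\fm^{n+7},\qquad \ft\not\subseteq J+\fm^{n+4}.
\end{equation}
Since the entries lie in $\fm$, we then have $\mu(I)=n+1$.
Proposition \ref{plane} is the case $n=3$.

Suppose that $X$ satisfies \eqref{induction}.
Choose $N$ with $t^N\in I$, and a vector $c\in t^{n+8}S^{n+1}$ with $f\cdot c=t^{N+n+8}$.
Put
$$X'=\begin{pmatrix}X&c\\0&s\end{pmatrix},$$
and denote the objects attached to $X'$ by $I'$, $J'$, $K'$ and $\ft'$.
We have $I'=sI+(t^{N+n+8})$.
This ideal has radical $(s,t)$, is contained in $\fm^{n+8}$, and is homogeneous if $I$ is.

An $n$-minor of $X'$ that avoids the last column lies in $I$.
One that involves the last column lies in $sJ+(t^{n+8})$.
Hence $J'\subseteq sJ+\fm^{n+5}$.

Choose $v\in K$ and $j$ with $v_j\notin J+\fm^{n+4}$.
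The vector $(sv,0)$ belongs to $K'$, so $sv_j\in\ft'$.
If $sv_j\in J'+\fm^{n+5}$, then $s(v_j-z)\in\fm^{n+5}$ for some $z\in J$.
This forces $v_j-z\in\fm^{n+4}$, a contradiction.
Thus $X'$ satisfies \eqref{induction} with $n+1$ in place of $n$.
\end{proof}

\begin{rem}
The length of $\ft/J$ is unbounded, even for ideals of $k[s,t]$ with four generators.
In Proposition \ref{plane} we have $\ft/J\cong S/(s,t)$.
The endomorphism of $k[s,t]$ given by $s\mapsto s^e$ and $t\mapsto t$ is flat, and the formation of $\ft$ and $J$ commutes with flat base change.
It therefore produces an example with $\ft/J\cong S/(s^e,t)$.
\end{rem}

\section{Three-generated ideals and monomial ideals}

We turn to two classes for which the conjectured formula is correct.
The case $n=1$ is trivial, because then $J=S$.
For $n=2$, we apply the Hilbert--Burch theorem a second time, to the equation \eqref{eigen}.

\begin{thm}\label{three}
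Under Convention \ref{conv HB}, suppose that $n=2$. Then $\ft=J=I_1(X)$.
\end{thm}

\begin{proof}
Let $v\in K$, write $Xv=Mf$, and let $E$ be the identity matrix of size three.
By \eqref{eigen}, each row of $v_1E-\Omega_1M$ is a syzygy of $f$.
Hence there are $z_1,z_2\in S^3$ with
$$v_1E-\Omega_1M=z_1x_1^\T+z_2x_2^\T.$$
As $\Omega_1$ is alternating and $\Omega_1x_2=0$, we have $x_2^\T\Omega_1=0$.
Multiplying on the left by $x_2^\T$ and transposing, we obtain
$$v_1x_2=(x_2\cdot z_1)x_1+(x_2\cdot z_2)x_2.$$
Since $X$ is injective, it follows that $v_1=x_2\cdot z_2\in J$.
By symmetry $v_2\in J$.
Proposition \ref{integral} gives the other inclusion.
\end{proof}

\begin{cor}\label{nearly}
Let $(S,\fm)$ be a regular local ring, and $I$ a perfect ideal of height two with minimal Hilbert--Burch matrix $X$.
Then $S/I$ is nearly Gorenstein if and only if either $\mu(I)=2$, or $\mu(I)=3$ and $I_1(X)=\fm$.
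\end{cor}

\begin{proof}
The ring $S/I$ is nearly Gorenstein if and only if $\fm\subseteq\ft$.
If $\mu(I)=2$, then $\ft=S$.
If $\mu(I)=3$, then $\ft=I_1(X)$ by Theorem \ref{three}.
If $\mu(I)\ge4$, then $\ft\subseteq\fm^2$ by Corollary \ref{order}.
\end{proof}

For monomial ideals, the fine grading reduces the problem to a question of divisibility.
We use the known description of the Hilbert--Burch matrix by a tree (see \cite{BH2}), which we recall in the proof.

\begin{thm}\label{monomial}
Let $S$ be a polynomial ring over a field $k$, and $I$ a perfect monomial ideal of height two.
Then $\ft=J$.
\end{thm}

\begin{proof}
Let $u_1,\dots,u_{n+1}$ be the minimal monomial generators of $I$.
Their syzygy module is multigraded and free of rank $n$.
It is generated by the relations $(l/u_a)e_a-(l/u_b)e_b$ with $l=\lcm(u_a,u_b)$, so some $n$ of these form a basis.
Regard the chosen pairs $(a,b)$ as the edges of an oriented graph on $\{1,\dots,n+1\}$.
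Let $D$ be its signed incidence matrix, and $l_j$ the least common multiple attached to the $j$-th edge.
We may take
$$X=\operatorname{diag}(u_1,\dots,u_{n+1})^{-1}\,D\,\operatorname{diag}(l_1,\dots,l_n).$$
The columns of $D$ are linearly independent, so the graph is a tree.
The minor of $X$ omitting row $a$ is $\pm u_a\prod_jl_j/\prod_bu_b$.
These minors generate $I$ by the Hilbert--Burch theorem, and hence $\prod_jl_j=\prod_bu_b$.

Removing the $j$-th edge divides the vertices into two sides.
If $a$ and $b$ lie on different sides, then
\begin{equation}\label{tree}
u_au_b/l_j\in J\qquad\text{and}\qquad l_j\mid\lcm(u_a,u_b).
\end{equation}
Indeed, the minor of $D$ omitting column $j$ and rows $a,b$ is $\pm1$, so the corresponding minor of $X$ is $\pm u_au_b/l_j$.
Next, the relation between $u_a$ and $u_b$ is a unique combination of the columns of $X$, supported on the path from $a$ to $b$.
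The coefficient of column $j$ is $\pm\lcm(u_a,u_b)/l_j$, which must lie in $S$.

The module $K$ is multigraded.
So it is generated by vectors $v$ with coordinates $v_j=c_jw/l_j$, where $c\in k^n$ and $w$ is a monomial.
For such a vector, $(Xv)_a=(Dc)_a\,w/u_a$.
Fix $j$ with $c_j\ne0$.
It suffices to prove that $w/l_j\in J$.

The sum of the $(Dc)_a$ over either side of the $j$-th edge is $\pm c_j$.
Hence there are vertices $a$ and $a'$ on different sides with $(Dc)_a\ne0$ and $(Dc)_{a'}\ne0$.
Since $v\in K$, both $w/u_a$ and $w/u_{a'}$ belong to $I$.
Thus $u_au_b$ and $u_{a'}u_{b'}$ divide $w$ for some $b$ and $b'$.
If $a$ and $b$ lie on different sides, or if $a'$ and $b'$ do, then $w/l_j\in J$ by \eqref{tree}.

Otherwise $a,b$ lie on one side and $a',b'$ on the other.
Let $z^h$ be a power of a variable dividing $l_j$.
If $z^h$ fails to divide one of $u_a$ and $u_b$, then by \eqref{tree} it divides both $u_{a'}$ and $u_{b'}$.
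In every case $z^{2h}$ divides $w$.
Therefore $l_j^2$ divides $w$, and $w/l_j\in(l_j)\subseteq I\subseteq J$.
\end{proof}

\section{Ideals of 2-minors}

In \cite[Proposition 2.4]{Kim}, a grading is used to show that dehomogenization creates no new elements of a trace ideal.
Here we use the grading of the generic ring to bound the trace under an arbitrary specialization of the expected height.
Convention \ref{conv HB} is not used in this section.

\begin{conv}\label{conv Segre}
Let $2\le m<n$, and put $d=n-m$ and $g=(m-1)(n-1)$.
Let $\Lambda$ be the localization of $\mathbb{Z}$ at a prime ideal, $Z$ an $m\times n$ matrix of indeterminates, $P=\Lambda[Z]$ and $A=P/I_2(Z)$.
For $e\ge0$, set
$$M_e=\bigoplus_{i\ge0}\Lambda[x_1,\dots,x_m]_{i+e}\otimes_\Lambda\Lambda[y_1,\dots,y_n]_i,$$
graded by $i$.
We identify $A$ with $M_0$ through $Z_{ab}\mapsto x_ay_b$.
Then each $M_e$ is an $A$-module generated in degree zero.

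We recall that $A$ is a perfect $P$-module of grade $g$, and that its graded canonical module $\Ext^g_P(A,P(-mn))$ is $M_d(-n)$; see \cite[Sections 5, 8 and 9]{BV}.
Dualizing the minimal resolution of $A$, we obtain a graded free resolution $F_\bullet$ of $M_d$ of length $g$ with
$$F_g=P(-mn+n)=P(-g-m+1).$$
\end{conv}

\begin{lem}\label{regularity}
Let $G_\bullet$ be the minimal graded free $P$-resolution of $N=M_d\otimes_AM_d$.
Then $G_g$ is generated in degrees at most $g+\max\{0,m-1-d\}$.
\end{lem}

\begin{proof}
For $i\ge1$, the component $N_i$ is spanned by tensors $\xi\otimes\nu$ of monomials, where $\xi$ has degree $i$ and $\nu$ has degree zero.
Suppose that $x_a\mid\xi$ and $x_c\mid\nu$, and write $\xi=x_ay_b\xi'$ and $\nu=x_c\nu'$.
Then
$$\xi\otimes\nu=\xi'\otimes x_ay_bx_c\nu'=x_cy_b\xi'\otimes x_a\nu'.$$
Repeating such exchanges shows that $\xi\otimes\nu$ depends only on the product $\xi\nu$.
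Hence the surjection $N\to M_{2d}$ given by multiplication has its kernel concentrated in degree zero.
Also $N$ is $\Lambda$-free, so its graded Betti numbers can be computed over the residue field of $\Lambda$.

It remains to show that, over a field, $M_{2d}$ has Castelnuovo--Mumford regularity at most $\max\{0,m-1-d\}$.
We have
$$M_{2d}=\bigoplus_{i\in\mathbb{Z}}H^0(\mathbb{P}^{m-1}\times\mathbb{P}^{n-1},\mathcal{O}(i+2d,i)).$$
So its regularity is the maximum of $i+j+1$ over all $j\ge1$ and $i$ with $H^j(\mathcal{O}(i+2d,i))\ne0$.
By the K\"unneth formula, either $j=n-1$ and $i\le-n$, or $j=m+n-2$ and $i\le-m-2d$.
These give $i+j+1\le0$ and $i+j+1\le m-1-d$, respectively.
\end{proof}

\begin{thm}\label{two minors}
Let $(S,\fm)$ be a regular local ring and $2\le m<n$.
Let $X$ be an $m\times n$ matrix with entries in $\fm$ such that $I_2(X)$ has height $(m-1)(n-1)$, and put $R=S/I_2(X)$.
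Then
$$I_1(X)^{n-m}R\subseteq\tr_R(\w_R)\subseteq I_1(X)^{\min\{n-m,\,m-1\}}R.$$
In particular, $\tr_R(\w_R)=I_1(X)^{n-m}R$ if $n\le2m-1$.
\end{thm}

\begin{proof}
In Convention \ref{conv Segre}, localize $\mathbb{Z}$ at the preimage of $\fm$, and make $S$ a $P$-algebra by $Z\mapsto X$.
Since $A$ is perfect of grade $g$ and $I_2(X)$ has grade $g$, the minimal resolution of $A$ specializes to a resolution of $R$; see \cite[Theorem 3.5]{BV}.
Hence $\Ext_P^j(A,S)=0$ for $j\ne g$, and $\Ext^g_P(A,S)=\w_R\cong M_d\otimes_PS$.
Multiplication by a monomial of degree $d$ in $y_1,\dots,y_n$ is a homomorphism $M_d\to A$.
The images of these maps generate $I_1(Z)^dA$, and specializing them gives the first inclusion.

By the change of rings spectral sequence, $\Ext^g_P(L,S)\cong\Hom_A(L,\w_R)$ naturally in the $A$-module $L$.
Since $\Hom_R(\w_R,\w_R)=R$, we obtain
$$\Ext^g_P(M_d,S)\cong R,\qquad \Ext_P^g(N,S)\cong\Hom_R(\w_R,R).$$
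Let $\nu\in M_d$ have degree zero, and define $\iota\colon M_d\to N$ by $\iota(\xi)=\nu\otimes\xi$.
Under the above isomorphisms, $\Ext^g_P(\iota,S)$ is evaluation at the image of $\nu$ in $\w_R$.

Lift $\iota$ to a graded map $F_\bullet\to G_\bullet$.
By Lemma \ref{regularity}, the nonzero entries of $F_g\to G_g$ are forms of degree at least
$$(g+m-1)-\bigl(g+\max\{0,m-1-d\}\bigr)=\min\{d,m-1\}.$$
Therefore the image of $\Ext^g_P(\iota,S)$ lies in $I_1(X)^{\min\{d,m-1\}}R$.
The images of the elements $\nu$ generate $\w_R$, so the second inclusion follows.
\end{proof}

Our last example shows that the range $n\le 2m-1$ cannot be enlarged.

\begin{ex}\label{sharp}
Let $n\ge2m$, and let $S$ be a power series ring in $(m-1)(n-1)$ variables over an infinite field $k$.
Take for $X$ an $m\times n$ matrix of general linear forms.
Then $R=S/I_2(X)$ is an Artinian reduction of the generic ring, whose regularity is $m-1$.
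Thus $\fm^mR=0$, and so $I_1(X)^{n-m}R=0$.
On the other hand, a surjection $\w_R\to k$ followed by an embedding $k\to R$ shows that $\tr_R(\w_R)\ne0$.
\end{ex}

\end{document}
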